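\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\gri}[1]{\operatorname{gr}I(#1)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\reg}{\operatorname{reg}}
\numberwithin{equation}{section}

\title{Graded Ehrhart Theory for Permutahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
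Libman and Miller showed that slices of cubes have rational $q$-Ehrhart series
satisfying $q$-reciprocity. These slices are permutahedra of a special shape. We
extend their theorem, with an explicit denominator, to a family containing every
lattice permutahedron whose vertices have at least half of their coordinates equal
to the minimum one. The proof determines the orbit harmonics ideal. We then show
that the theorem does not extend to all permutahedra: for every $n\geq 2^{19}$,
some lattice permutahedron in $\RR^n$ has a non-rational $q$-Ehrhart series.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ehrhart theory}
For a finite set $Z\subset\ZZ^n$, let $\gri Z\subseteq\QQ[x_1,\dots,x_n]$ be the
ideal generated by the top-degree parts of the polynomials vanishing on $Z$. The
graded ring $R(Z)=\QQ[x]/\gri Z$ has dimension $|Z|$. Given a lattice polytope
$P$, write $i_P(m;q)$ and $\overline i_P(m;q)$ for the Hilbert series of $R(Z)$
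when $Z$ is the set of lattice points of $mP$ and of its relative interior. Reiner
and Rhoades \cite{RR} introduced the \emph{$q$-Ehrhart series}
\[
 E_P(t,q)=\sum_{m\geq0}i_P(m;q)t^m,\qquad
 \overline E_P(t,q)=\sum_{m\geq1}\overline i_P(m;q)t^m,
\]
which reduce to the classical Ehrhart series at $q=1$.

\begin{conjecture}[\cite{RR}, Conjecture 1.1(i) and (iii)]\label{conj}
Both series are rational, with numerators in $\ZZ[t,q]$ over a common denominator
$\prod_i(1-q^{a_i}t^{b_i})$, and
$q^{\dim P}\,\overline E_P(t,q)=(-1)^{\dim P+1}E_P(1/t,1/q)$.
\end{conjecture}

They also constructed a bigraded \emph{harmonic algebra} $\mathcal H_P$ with
Hilbert series $E_P(t,q)$.

\subsection{The state of the conjecture}
Conjecture \ref{conj} is known for antiblocking polytopes, order polytopes and
some other families \cite{RR}, and for unimodular zonotopes \cite{CP}. Libman and
Miller \cite{LM} proved it, with an explicit denominator, for the cube slices
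\[
 \mathsf P_{\ell,m,n}=\{x\in[0,m]^n: x_1+\dots+x_n=\ell\}.
\]
Konoike, Miyashita and Tani \cite{KMT} then proved it for all type $A$ alcoved
polytopes, a class containing the cube slices. Miyashita \cite{Miy} showed that
reciprocity holds whenever $\mathcal H_P$ is finitely generated and
Cohen--Macaulay. In the other direction, Cavey \cite{Cav} found triangles whose
harmonic algebras are not finitely generated.

\subsection{Why permutahedra?}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$ be a partition of $d$, with
$\ell(\lambda)$ nonzero parts. Let $\perm_\lambda$ be the convex hull of its
$\mathfrak S_n$-orbit, and put $Z_\lambda=\perm_\lambda\cap\ZZ^n$ and
$f_\lambda(j)=\lambda_1+\dots+\lambda_j$. The cube slices are the cases
$f_\lambda(j)=\min(jm,\ell)$, and by symmetry one may assume $\ell\leq nm/2$. It
is natural to ask for which $\lambda$ the theorem of \cite{LM} remains true.

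We call $\lambda$ \emph{top-heavy} if
\begin{equation}\label{eq:heavy}
 f_\lambda(j)\geq\min(2j/n,1)\,d\qquad\text{for }0\leq j\leq n.
\end{equation}
For $n=2k$ this says that $\lambda_{k+1}=0$. For $n=2k+1$ it says that
$\ell(\lambda)\leq k+1$ and $\lambda_{k+1}\leq d/n$. Cube slices with
$\ell\leq nm/2$ are top-heavy, and so is every $\lambda$ with
$\ell(\lambda)\leq n/2$. Top-heavy permutahedra are in general neither zonotopes
nor alcoved. For example, $\lambda=(k,k-1,\dots,1,0^k)$ gives triangular faces and
exponentially many facets, while a type $A$ alcoved polytope of dimension $n-1$ has
at most $n(n-1)$ facets.

\subsection{Main results}
Throughout, $n\geq2$. Put $\epsilon_j=1$ if $j=0$ or $\lambda_j=\lambda_1$, and
$\epsilon_j=j$ otherwise.

\begin{introtheorem}\label{thm:rat}
Let $\lambda$ be a top-heavy partition of $d>0$ and let $P=\perm_\lambda$. Then
$E_P(t,q)$ and $\overline E_P(t,q)$ are rational, with numerators in $\ZZ[t,q]$
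over the denominator
\[
 (1-q^dt)^{n-1}\prod_{j=0}^{\ell(\lambda)-1}\bigl(1-q^{f_\lambda(j)}t\bigr)^{\epsilon_j},
\]
and $q^{n-1}\overline E_P(t,q)=(-1)^nE_P(1/t,1/q)$.
\end{introtheorem}

For a cube slice every $\epsilon_j$ equals $1$, and we recover
\cite[Theorem A]{LM}, apart from the saving of one factor obtained there when
$2\ell=nm$. One would like to drop the hypothesis on $\lambda$ altogether. This is
impossible.

\begin{introtheorem}\label{thm:irr}
For every $n\geq2^{19}$ there is a partition $\lambda$ such that
$E_{\perm_\lambda}(t,q)$ is not a rational function. It can be chosen so that the
same holds for $\lambda+N(n-1,\dots,1,0)$, for every $N\geq0$.
\end{introtheorem}

The regular permutahedron is a unimodular zonotope, so its series is rational by
\cite{CP}. Thus counterexamples to Conjecture \ref{conj} occur among smooth,
$\mathfrak S_n$-symmetric polytopes arbitrarily close in shape to one that
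satisfies it.

For the harmonic algebra we prove the following. The second statement answers a
question in \cite[Section 6]{LM}, and turns out to be a quick consequence of their
theorem for hypersimplices.

\begin{introtheorem}\label{thm:alg}
If $\ell(\lambda)\leq n/2$, then $\mathcal H_{\perm_\lambda}$ is finitely
generated. For every cube slice, the harmonic algebra is generated in $x_0$-degree
$1$.
\end{introtheorem}

Theorem \ref{thm:rat} rests on a presentation of the orbit harmonics ideal. Write
$x(S)=\sum_{i\in S}x_i$ and $|x|=x([n])$, and set
\[
 Q_\lambda=\{x\in\RR^n_{\geq0}: x(S)\leq f_\lambda(|S|)\text{ for all }S\subseteq[n]\},
 \qquad
 J_\lambda=\langle x_1+\dots+x_n\rangle+\langle x^\nu:\nu\in\NN^n\setminus Q_\lambda\rangle .
\]

\begin{introtheorem}\label{thm:ideal}
If $\lambda$ is top-heavy, then $\gri{Z_\lambda}=J_\lambda$. If
$\ell(\lambda)>\lceil n/2\rceil$, then $\gri{Z_\lambda}\neq J_\lambda$. Hence for
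even $n$, equality holds exactly when $\lambda$ is top-heavy.
\end{introtheorem}

\subsection{Outline}
Section \ref{sec:back} collects standard facts. In Section \ref{sec:orbit} we prove
Theorem \ref{thm:ideal} by establishing a Lefschetz property, following the
strategy of \cite{LM}. Theorem \ref{thm:rat} is deduced in Section \ref{sec:rat}.
Section \ref{sec:alg} interprets harmonic spaces on $\overline M_{0,n+1}$ and
proves Theorem \ref{thm:alg}. Section \ref{sec:irr} proves Theorem \ref{thm:irr}.

\section{Background}\label{sec:back}

\subsection{Orbit harmonics}
The \emph{harmonic space} $V_Z=\gri Z^\perp$ consists of the polynomials killed by
$\gri Z$, acting by differentiation. It has the same Hilbert series as $R(Z)$, and
$\mathcal H_P=\bigoplus_m x_0^m\,V_{mP\cap\ZZ^n}$. The dimension of $R(Z)_{<e}$ is
that of the space of functions on $Z$ given by polynomials of degree $<e$.
Translating $Z$ does not change $R(Z)$. See \cite{RR}.

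\subsection{Polymatroids}
The polytope $Q_\lambda$ is a polymatroid. Its vertices are the permutations of
$(\lambda_1,\dots,\lambda_j,0,\dots,0)$ for $0\leq j\leq\ell(\lambda)$, and
$\perm_\lambda$ is its face $|x|=d$ \cite{Edm}. Let $M_\lambda$ be the span of the
monomials $x^\nu$ with $\nu\in Q_\lambda$, and $M_{\lambda,e}$ its part of degree
$e$. For $e\leq d$, the \emph{truncation} of $\lambda$ at $e$ is the partition
$\mu$ with $f_\mu=\min(f_\lambda,e)$. It satisfies $M_\mu=M_{\lambda,\leq e}$.
Truncations and dilates of top-heavy partitions are top-heavy.

\subsection{Translation-invariant polynomials}
Let $\partial=\sum_i\partial/\partial x_i$. For a loopless multigraph $G$, let
$\delta_G=\prod_{ij\in G}(x_i-x_j)$, taken up to sign. We use two classical facts
about the space of polynomials of degree at most $a$ in each of $n$ variables.
\begin{enumerate}
\item[(L)] If $2d\leq na$, then $\partial$ maps its part of degree $d$ onto its
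part of degree $d-1$. This is dual to the Lefschetz property of a monomial complete
intersection \cite{StaL}.
\item[(F)] The kernel of $\partial$ on it is spanned by the $\delta_G$ for which
all degrees in $G$ are at most $a$. This is the first fundamental theorem for
covariants of $SL_2$ \cite{Weyl}.
\end{enumerate}

\section{Orbit harmonics of permutahedra}\label{sec:orbit}

\subsection{Reduction to a Lefschetz property}
Call a partition $\lambda$ of $d$ \emph{Lefschetz} if
$\partial M_{\lambda,d}=M_{\lambda,d-1}$.

\begin{lemma}\label{lem:red}
For any $\lambda$ we have $J_\lambda\subseteq\gri{Z_\lambda}$ and
$J_\lambda^\perp=M_\lambda\cap\ker\partial$. The two ideals are equal if and only
if every truncation of $\lambda$ is Lefschetz. They always agree in degree $d$.
\end{lemma}

\begin{proof}
The form $|x|-d$ vanishes on $Z_\lambda$. So does
$\binom x\nu=\prod_i\binom{x_i}{\nu_i}$ for $\nu\notin Q_\lambda$, since no point
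of $Z_\lambda$ is coordinatewise at least $\nu$. This gives the containment, and
the formula for $J_\lambda^\perp$ is immediate. Therefore
\[
 \dim J_\lambda^\perp=\dim M_\lambda/\partial M_\lambda
 =|Z_\lambda|+\sum_{e=1}^d\dim M_{\lambda,e-1}/\partial M_{\lambda,e},
\]
which proves the criterion for equality.

On $Z_\lambda$ we have
$(d-|\nu|)\binom x\nu=\sum_i(\nu_i+1)\binom x{\nu+e_i}$. So the functions of degree
$<d$ on $Z_\lambda$ are spanned by the $\binom x\nu$ with $|\nu|=d-1$. For such
$\nu$ and $z\in Z_\lambda$, the number $\binom z\nu$ is the coefficient of $x^\nu$
in $\partial x^z$. Hence $\dim R(Z_\lambda)_{<d}$ is the rank of $\partial$ on
$M_{\lambda,d}$. As $R(Z_\lambda)$ vanishes above degree $d$, we get
$\dim R(Z_\lambda)_d=\dim(M_{\lambda,d}\cap\ker\partial)$.
\end{proof}

\subsection{The minimal partitions}
Fix $a\geq0$. Let $N^{(j)}$ be the span of the monomials whose exponents are all at
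most $a+1$, with at most $j$ of them equal to $a+1$.

\begin{lemma}\label{lem:base}
If $0\leq2s\leq n$ and $2(d-s)\leq na$, then $\partial N^{(s)}_d=N^{(s)}_{d-1}$.
\end{lemma}

\begin{proof}
We prove $\partial N^{(j)}_d=N^{(j)}_{d-1}$ by descending induction on $j\geq s$.
The case $j=n$ is (L), because $2d\leq n(a+1)$.

Suppose the statement holds for some $j>s$, and let $\phi\in N^{(j-1)}_{d-1}$.
Write $\phi=\partial\Phi$ with $\Phi\in N^{(j)}_d$. Modulo $N^{(j-1)}$,
\[
 \Phi\equiv\sum_{|S|=j}x_S^{a+1}H_S,\qquad
 0\equiv\partial\Phi\equiv\sum_{|S|=j}x_S^{a+1}\,\partial H_S .
\]
Here $x_S=\prod_{i\in S}x_i$, and $H_S$ involves only the variables outside $S$,
each to degree at most $a$. So $\partial H_S=0$. By (F), it suffices to prove the
following claim, which lets us correct $\Phi$ by an element of $\ker\partial$.

\emph{Let $|S|=j$, and let $G$ be a multigraph on $T=[n]\setminus S$ with
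$d-j(a+1)$ edges and all degrees at most $a$. Then there is a multigraph $G'$ on
$[n]$ with $d$ edges such that $\delta_{G'}\in N^{(j)}$ and
$\delta_{G'}\equiv\pm x_S^{a+1}\delta_G$ modulo $N^{(j-1)}$.}

If $a=0$, then $d\leq s<j$ and there is no such $G$. So let $a\geq1$. We have
\[
 \sum_{t\in T}(a-\deg_Gt)=(na-2d)+aj+2j\geq aj+2(j-s)\geq aj+2 .
\]
Hence we can choose distinct $t_1,\dots,t_{j-1}\in T$ of degree less than $a$.
Give these vertices and the vertices $s_1,\dots,s_j$ of $S$ capacity $a+1$, and
give all other vertices capacity $a$. The unused capacity in $T$ is then at least
$j(a+1)$.

Add to $G$ the path $s_1t_1s_2\cdots t_{j-1}s_j$, which respects the capacities.
Then add edges between $S$ and $T$, within the capacities, until every vertex of
$S$ has degree $a+1$. Call the result $G'$. In any monomial of $\delta_{G'}$, the
variables with exponent $a+1$ form an independent subset of the path. The only
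independent subset with at least $j$ elements is $S$, and the coefficient of
$x_S^{a+1}$ is $\pm\delta_G$. This proves the claim.
\end{proof}

\subsection{Moving up in dominance order}

\begin{lemma}\label{lem:up}
Let $\lambda$ and $\mu=\lambda-e_i+e_j$ be partitions, with $i<j$. Suppose that
$\mu$ is Lefschetz, and that each tail $(\lambda_{s+1},\dots,\lambda_n)$ with
$1\leq s<n$ is Lefschetz in $n-s$ variables. Then $\lambda$ is Lefschetz.
\end{lemma}

\begin{proof}
Call $S$ \emph{tight} for $\nu\in Q_\lambda$ if $\nu(S)=f_\lambda(|S|)$. A tight
set indexes $|S|$ largest entries of $\nu$. A lattice point of $Q_\lambda$ lies
outside $Q_\mu$ exactly when it has a tight set with size in $[i,j-1]$.

Let $\nu$ be such a point with $|\nu|=d-1$, and choose such a set $S$ of least size
$s$. We may assume $S=[s]$. Write $\nu=(u,\nu')$ and
$\lambda'=(\lambda_{s+1},\dots,\lambda_n)$. Then $\nu'\in Q_{\lambda'}$, so
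$x^{\nu'}=\partial H$ for some $H\in M_{\lambda',|\lambda'|}$. By concavity of
$f_\lambda$ we have $x^uH\in M_{\lambda,d}$, and
\[
 x^\nu=\partial(x^uH)-(\partial x^u)H .
\]
It remains to show that $(\partial x^u)H\in M_{\mu,d-1}$, since this space equals
$\partial M_{\mu,d}\subseteq\partial M_{\lambda,d}$.

Let $x^\eta$ be a monomial of $H$. The entries of $\eta$ are at most
$\lambda_{s+1}$, and those of $u$ are at least $\lambda_s$. If $s=i$, then
$\lambda_s>\lambda_{s+1}$ because $\mu$ is a partition. If $s>i$, then the entries
of $u$ exceed $\lambda_s$ by minimality of $s$. In both cases every entry of $u$
exceeds every entry of $\eta$.

A tight set for $(u-e_b,\eta)$ is tight for $(u,\eta)$ and omits $b\in S$. It is
therefore a proper subset of $S$. So it is tight for $\nu$, and has size less than
$i$. Thus $(u-e_b,\eta)\in Q_\mu$.
\end{proof}

\subsection{The orbit harmonics ideal}

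\begin{proof}[Proof of Theorem \ref{thm:ideal}]
For the first statement, Lemma \ref{lem:red} reduces us to showing that top-heavy
partitions are Lefschetz. We induct on $n$. In one variable every partition is
Lefschetz.

Let $k=\lfloor n/2\rfloor$ and $b=\lambda_{k+1}$, and write $d-b=ak+s$ with
$0\leq s<k$. If $n$ is even, then $b=0$. If $n$ is odd, then $nb\leq d$ gives
$2b\leq a$. In both cases $2(d-s)\leq na$. The partition
\[
 \mu=\bigl((a+1)^s,a^{k-s},b,0,\dots,0\bigr)
\]
has $f_\mu(j)=\min(aj+\min(j,s),d)$, so $M_\mu=N^{(s)}_{\leq d}$. By Lemma
\ref{lem:base}, $\mu$ is Lefschetz.

Now $\mu\leq\lambda$ in dominance order, so $\lambda$ is reached from $\mu$ by
steps of the kind in Lemma \ref{lem:up} \cite[I.(1.16)]{Mac}. Every partition along
the way has at most $\lceil n/2\rceil$ nonzero parts. In each of its proper tails,
at most half of the entries are nonzero, so these tails are Lefschetz by induction.
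Hence $\lambda$ is Lefschetz.

Suppose instead that $\ell(\lambda)>\lceil n/2\rceil$. Substitute $y$ for the first
$k$ variables and $z$ for the others. This turns $\partial$ into
$\partial_y+\partial_z$. The image of $M_{\lambda,d}$ has a basis
$\{y^iz^{d-i}:i\in I\}$ with $\varnothing\neq I\subseteq[1,d-1]$. The image of
$M_{\lambda,d-1}$ contains $y^iz^{d-1-i}$ for all $i\in I\cup(I-1)$, so it has
larger dimension. Thus $\lambda$ is not Lefschetz, and Lemma \ref{lem:red} applies.
\end{proof}

Since $\partial$ is $\mathfrak S_n$-equivariant, we obtain the graded character.

\begin{corollary}\label{cor:hilb}
Let $\lambda$ be top-heavy. For $e\leq d$, the character of $R(Z_\lambda)_e$ is the
difference of the permutation characters of $M_{\lambda,e}$ and $M_{\lambda,e-1}$.
In particular, the Hilbert series of $R(Z_\lambda)$ is
\[
 (1-q)\sum_{\nu\in Q_\lambda\cap\ZZ^n}q^{|\nu|}+|Z_\lambda|\,q^{d+1}
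 \;=\;(1-q)\sum_{\nu\in Q_\lambda\cap\ZZ^n,\ |\nu|<d}q^{|\nu|}+|Z_\lambda|\,q^d .
\]
\end{corollary}

For example, $\lambda=(2,1,1,0,0,0)$ gives $1+5q+15q^2+29q^3+25q^4$.

\section{Rationality and Reciprocity}\label{sec:rat}

Let $\lambda$ be top-heavy with $d>0$, so that $\lambda_n=0$. Write
$P=\perm_\lambda$, $Q=Q_\lambda$, $f=f_\lambda$ and $r=\ell(\lambda)$. Let $E_P(t)$
and $\overline E_P(t)$ be the classical Ehrhart series, and put
\[
 \sigma(t,q)=\sum_{m\geq0}\ \sum_{\nu\in mQ\cap\ZZ^n}q^{|\nu|}t^m,\qquad
 \overline\sigma(t,q)=\sum_{m\geq1}\ \sum_{\nu\in\operatorname{int}(mQ)\cap\ZZ^n}q^{|\nu|}t^m .
\]

\begin{lemma}\label{lem:series}
We have
\[
 E_P(t,q)=(1-q)\sigma(t,q)+qE_P(q^dt),\qquad
 q^n\overline E_P(t,q)=(1-q)\overline\sigma(t,q)+\overline E_P(q^dt).
\]
\end{lemma}

\begin{proof}
The first formula is Corollary \ref{cor:hilb} applied to each $m\lambda$.

For the second, fix $m\geq1$ and put $d'=md-n$. If $d'<0$, there are no interior
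lattice points on either side. Otherwise let $\varphi(j)=mf(j)-j-1$. Subtracting
$(1,\dots,1)$ identifies the lattice points of
$\operatorname{int}(mQ)\sqcup\operatorname{int}(mP)$ with
\[
 \{\nu\in\NN^n:\ |\nu|\leq d',\ \nu(S)\leq\varphi(|S|)\text{ for }0<|S|<n\}.
\]
The points of $\operatorname{int}(mP)$ correspond to those with $|\nu|=d'$.

For $0<j<n$, \eqref{eq:heavy} gives $\varphi(j)\geq\min(2j/n,1)d'$, using
$j+1\leq2j$ and $j+1\leq n$. Define $f'(0)=0$, $f'(n)=d'$, and
$f'(j)=\min(j\varphi(1),\varphi(j),d')$ for $0<j<n$. Then
$f'(j)\geq\min(2j/n,1)d'$. The function $f'$ is concave on $[1,n-1]$, has
$f'(2)\leq2f'(1)$, and attains its maximum $d'$ at $n-1$. So $f'=f_\mu$ for a
top-heavy partition $\mu$ of $d'$, and the displayed set is $Q_\mu\cap\ZZ^n$. Now
apply the second expression in Corollary \ref{cor:hilb} to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
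Both series are rational by Lemma \ref{lem:series}. Stanley's reciprocity theorem
for cones \cite{StaR} gives $\sigma(1/t,1/q)=(-1)^{n+1}\overline\sigma(t,q)$ and
$E_P(1/t)=(-1)^n\overline E_P(t)$. Therefore
\[
 E_P(1/t,1/q)=(-1)^nq^{-1}\bigl((1-q)\overline\sigma(t,q)+\overline E_P(q^dt)\bigr)
 =(-1)^nq^{n-1}\overline E_P(t,q).
\]

To find the denominator, call an edge of $Q$ \emph{level} if $|x|$ is constant on
it. Let $p$ be a vertex with $|p|=f(j)$, where $j<r$, and let $pp'$ be a level
edge. We claim that $p$ and $p'$ have the same support. Both supports have size
$j$, so otherwise there is an $i$ with $p_i>0=p'_i$. Then $p-e_i$ and $p'+e_i$ both
lie in $Q$. Their midpoint is on the edge, so they are both on the edge, which is
impossible. Hence the level edges at $p$ span a space of dimension less than
$\epsilon_j$.

By Brion's theorem \cite{Bri},
$\sum_{\nu\in mQ\cap\ZZ^n}z^\nu=\sum_pz^{mp}\sigma_p(z)$ for $m\geq1$. Here
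$\sigma_p$ is the generating function of the tangent cone at the vertex $p$.
Triangulating this cone writes $\sigma_p$ as a sum of fractions with denominators
$\prod(1-z^w)$, each product running over linearly independent edge directions $w$.
Fix a real $q>1$, and substitute $z_i=qe^{\tau\xi_i}$ with $\xi$ generic. Only
level edges produce poles at $\tau=0$. Taking constant terms in $\tau$ and using
Lemma \ref{lem:series}, we obtain
\[
 i_P(m;q)=\sum_{j=0}^r\pi_j(m)\,q^{mf(j)}\qquad(m\geq1),
\]
where the $\pi_j$ are polynomials in $m$ and $\deg\pi_j<\epsilon_j$ for $j<r$.

The ring $R(Z_{m\lambda})$ is generated by $n-1$ linear forms and vanishes above
degree $md$. So $i_P(m;q)=O(m^{n-2}q^{md})$, which forces $\deg\pi_r\leq n-2$.

Let $D$ be the stated denominator. We have shown that for every real $q>1$, the
series $DE_P(t,q)$ is a polynomial in $t$ of degree at most $\deg_tD$. It lies in
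$\ZZ[q][[t]]$, hence in $\ZZ[t,q]$. By reciprocity, $D\overline E_P(t,q)$ is a
Laurent polynomial. It also lies in $\ZZ[q][[t]]$, hence in $\ZZ[t,q]$.
\end{proof}

\section{The harmonic algebra}\label{sec:alg}

\subsection{Profiles}
Let $U$ be a finite set with $|U|\geq3$. A \emph{profile} on $U$ is a function $g$
on the subsets of $U$ that is zero on sets of size at most $1$. Write $\|g\|$ for
its maximum absolute value. Let $\ord_T$ be the order of vanishing along the
subspace $\Delta_T$ on which the $x_u$ with $u\in T$ are all equal. For integral
$g$, put
\[
 W(g)=\bigl\{F\in\QQ[(x_u-x_v)^{\pm1}]\text{ homogeneous of degree }g(U):
 \ord_TF\geq g(T)\text{ for all }T\bigr\},
\]
and let $h(g)=\dim W(g)$. Multiplication by $\prod(x_u-x_v)^{c_{uv}}$ changes
$g(T)$ by $\sum_{\{u,v\}\subseteq T}c_{uv}$ and preserves $h$. We call this a
\emph{twist}.

Kapranov \cite{Kap} realizes $\overline M_{0,|U|+1}$ as the iterated blow-up of
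$\mathbb P(\CC^U/\Delta_U)$ along the $\Delta_T$. Its boundary divisors $D_T$, for
$2\leq|T|<|U|$, correspond to the valuations $\ord_T$. Two of them meet only if the
two sets are nested or disjoint. Thus $W(g)$ is the space of sections of
\[
 \mathcal D_g=g(U)H-\sum_Tg(T)D_T,
\]
where $H$ is the pullback of the hyperplane class.

For a partition $\lambda$ of $d$ with $\lambda_n=0$, define
$g_\lambda(T)=d-f_\lambda(n-|T|)$. A translation-invariant polynomial has the same
order along $\Delta_T$ as along $\{x_u=0:u\in T\}$. So Lemma \ref{lem:red} gives,
for every such $\lambda$,
\begin{equation}\label{eq:top}
 W(g_\lambda)=M_{\lambda,d}\cap\ker\partial=(V_{Z_\lambda})_d .
\end{equation}

\subsection{Generators}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We may assume $\lambda\neq0$ and $n\geq3$, since points and segments are
immediate. We first show that for $\omega=(1^c,0^{n-c})$ with $c\leq n/2$, the
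divisor $\mathcal D_{g_\omega}$ is base point free. Here
$g_\omega(T)=\max(0,|T|-n+c)$. Given a point of $\overline M_{0,n+1}$, reorder the
variables so that $T$ is an interval whenever $D_T$ contains the point. The
polynomial $\prod_{i=1}^c(x_i-x_{n-c+i})$ has $\ord_T\geq g_\omega(T)$ for all $T$,
with equality for intervals. So it is a section that does not vanish at the point.
Adding columns, $\mathcal D_{g_\mu}$ is base point free whenever
$\ell(\mu)\leq n/2$.

By Theorem \ref{thm:ideal} and \eqref{eq:top}, the part of
$\mathcal H_{\perm_\lambda}$ in bidegree $(m,e)$ is $W(g_\mu)$, where $\mu$ is the
truncation of $m\lambda$ at $e$. On each of the finitely many cones
$mf_\lambda(j)\leq e\leq mf_\lambda(j+1)$, the profile $g_\mu$ is linear in
$(m,e)$. The multisection ring of finitely many base point free divisors is
finitely generated \cite[Lemma 2.8]{HuK}. Apply this to generators of the monoid of
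lattice points in the cone. It follows that the subalgebra supported on each cone
is finitely generated, and hence so is $\mathcal H_{\perm_\lambda}$.

Now let $\ell\leq nm/2$. By Theorem \ref{thm:ideal} and (F), the harmonic space of
$k\mathsf P_{\ell,m,n}$ is spanned by the $\delta_G$ with at most $k\ell$ edges and
all degrees at most $km$. Each vertex of such a $G$ can be split into $m$ vertices
of degree at most $k$. Hence identifying variables in groups of $m$ gives a
surjection
$\mathcal H_{\mathsf P_{\ell,1,mn}}\to\mathcal H_{\mathsf P_{\ell,m,n}}$. The
source is the harmonic algebra of a hypersimplex, which is generated in
$x_0$-degree $1$ by \cite[Theorem B]{LM}.
\end{proof}

\section{A non-rational series}\label{sec:irr}

We will find an $\mathfrak S_n$-invariant divisor of irrational volume on
$\overline M_{0,n+1}$. Three ideas come from earlier work. Fedorchuk and Mellit
\cite{FM} recover arbitrary divisors by restricting symmetric ones to boundary
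strata. Castravet and Tevelev \cite{CT} pass from $\overline M_{0,n}$ to a toric
surface blown up at one point; see also \cite{CLTU,Cav}. Cutkosky \cite{Cut}
obtains an irrational volume from an irrational nef cone. Our task is to keep exact
track of dimensions through the first two reductions.

\subsection{Tame functions}
For a real profile $g$, put $v(g)=\vol(\mathcal D_g)/(|U|-2)!$. We use the standard
properties of volume \cite[\S2.2.C and Example 11.4.7]{Laz}. The function $v$ is
continuous and homogeneous, and $h(g_m)/m^{|U|-2}\to v(g)$ whenever $g_m/m\to g$.
The same holds for any finitely generated group of divisors on a smooth projective
variety.

Let $v$ be any continuous function on a real vector space with a rational
structure. A \emph{smoothing} of $v$ is a function
\[
 g\longmapsto\int_{[0,1]^r}v(g+a_1\psi_1+\dots+a_r\psi_r)\,da,
\]
where $r\geq0$ and the $\psi_i$ are rational vectors. It is \emph{proper} if some
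$\psi_i\neq0$. Call $v$ \emph{tame} if one of its smoothings takes rational values
at all rational points. A smoothing of a smoothing is a smoothing, so $v$ is tame
if one of its smoothings is tame.

\begin{lemma}\label{lem:transfer}
Let $\phi$ be a surjective rational linear map from the domain of $v$ to that of
$v'$. Suppose that on each bounded set, $v'\circ\phi$ agrees with a finite
$\QQ$-linear combination of translates of $v$ by rational vectors. If $v$ is tame,
then so is $v'$.
\end{lemma}

\begin{proof}
If the vectors $\psi_i$ work for $v$, then the vectors $\phi(\psi_i)$ work for
$v'$.
\end{proof}

\subsection{Removing the symmetry}
We need a regularity bound. Its proof is the approximation argument of Derksen and
Sidman \cite{DS}.

\begin{lemma}\label{lem:reg}
Let $I_1,\dots,I_p$ be nonzero ideals generated by linear forms in a polynomial
ring $R$ over $\QQ$, and let $J=\bigcap I_i^{a_i}$. Then
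$\reg R/J\leq\sum a_i$. In particular, the Hilbert function of $J$ is polynomial in
degrees greater than $\sum a_i$.
\end{lemma}

\begin{proof}
Induct on $\sum a_i$. Discarding ideals and variables, we may assume that all $a_i$
are positive and that $\sum I_i$ is the maximal ideal $\mathfrak m$. Lowering $a_i$
by one gives an ideal $J_i$ with $I_iJ_i\subseteq J\subseteq J_i$. So it suffices
to prove the following for arbitrary homogeneous ideals $J,J_i$ with these
inclusions: if $\varrho\geq0$ and $\reg R/J_i<\varrho$ for all $i$, then
$\reg R/J\leq\varrho$.

We induct on $\dim R$, the case $R=\QQ$ being trivial. The hypotheses pass to
$R/(z)$ for a general linear form $z$, so $\reg R/(J,z)\leq\varrho$. Let
$e+j\geq\varrho$. Then $H^j_{\mathfrak m}(R/J)_e$ is a quotient of
$H^j_{\mathfrak m}(J_i/J)_e$, so it is killed by each $I_i$, and hence by $z$. But
$z$ maps it onto $H^j_{\mathfrak m}(R/J)_{e+1}$, because
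$H^j_{\mathfrak m}(R/(J,z))_{e+1}=0$. So $H^j_{\mathfrak m}(R/J)_{e+1}=0$.
\end{proof}

For $U=K\sqcup N$, let $v_{K,N}$ be the restriction of $v$ to the profiles that are
invariant under permutations of $N$.

\begin{proposition}\label{prop:desym}
Let $T\subseteq N$ and $C=U\setminus T$, and suppose that $w:=|T|>|C|\geq2$. Fix
$*\in T$. If $v_{K,N}$ is tame, then so is $v_{K\cup\{*\},\,N\setminus T}$.
\end{proposition}

\begin{proof}
\emph{Step 1: restriction to $D_T$.} For a profile $g$ on $U$, let $g|_T$ be its
restriction to subsets of $T$. Define a profile $g/T$ on $C\cup\{*\}$ by
\[
 (g/T)(J)=g(J),\qquad (g/T)(J\cup\{*\})=g(J\cup T)-g(T)\qquad(J\subseteq C).
\]
Since $|N\setminus T|<w$, the map $g\mapsto g/T$ sends the
$\mathfrak S_N$-invariant profiles onto the
$\mathfrak S_{N\setminus T}$-invariant ones.

For $F\in W(g)$, replace $x_b$ by $x_*+\tau(x_b-x_*)$ for all $b\in T$, and take
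the coefficient of $\tau^{g(T)}$. This defines a linear map
\[
 r_T:W(g)\to W(g|_T)\otimes W(g/T),
\]
whose kernel is $\{F:\ord_TF>g(T)\}$. To check the target, twist so that $g\geq0$.
Use the coordinates $x_u-x_*$, graded by the degree in those with $u\in T$. The
ideal of $\Delta_{T'}$ is homogeneous for this grading if $T'\subseteq T$,
$T'\subseteq C$ or $T'\supseteq T$. So $r_T(F)$ inherits the vanishing of $F$ along
these subspaces, and these conditions define the tensor product.

\emph{Step 2: lifting sections.} Let $\mathcal T$ be the set of $w$-subsets of $N$.
Let $\alpha$ be the indicator function of $\mathcal T$, and let $\beta$ be the
indicator function of the sets containing a member of $\mathcal T$. Put
$\chi(T')=\beta(T')\,w\,(|T'|-w)$. We claim that for an integral
$\mathfrak S_N$-invariant profile $g$ and an integer $c>4\|g\|$,
\begin{equation}\label{eq:diff}
 h(g+c\chi)-h(g+c\chi+\alpha)=|\mathcal T|\;h(g|_T)\,h(g/T).
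\end{equation}

We have $\chi|_T=0$, and $(g+c\chi)/T$ is the twist of $g/T$ by
$\prod_{u\in C}(x_u-x_*)^{cw}$. The common kernel on $W(g+c\chi)$ of the maps
$r_{T'}$ with $T'\in\mathcal T$ is $W(g+c\chi+\alpha)$. So we must show that the
direct sum of these maps is surjective. Given $F_1\in W(g|_T)$ and $F_2\in W(g/T)$,
set
\[
 F=F_1F_2\prod_{u\in C,\ b\in T}(x_u-x_b)^c .
\]
It has the right degree, and $\ord_{T'}F\geq(g+c\chi)(T')$ when $T'\subseteq T$,
$T'\subseteq C$ or $T'\supseteq T$. Any other $T'$ has $|T'\cap T|=w-s$ and
$|T'\cap C|=i$ with $0<s,i<w$. Then $(w-s)i>\max(0,w(i-s))\geq\chi(T')$, and so
\[
 \ord_{T'}F\geq c(w-s)i-3\|g\|>(g+c\chi)(T').
\]
Hence $F\in W(g+c\chi)$. Every member of $\mathcal T$ other than $T$ is of this
last kind, so $r_{T'}(F)=0$ for all of them. Finally,
$r_T(F)=F_1\otimes F_2\prod_{u\in C}(x_u-x_*)^{cw}$. By symmetry, this proves
\eqref{eq:diff}.

\emph{Step 3: eliminating the factor $h(g|_T)$.} We have $\beta/T=0$, and both
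$\alpha|_T$ and $\beta|_T$ equal the indicator function $1_T$ of $T$. Let $p$ be an
integral profile on $T$. After a twist, the spaces $W(p+\gamma1_T)$ are graded
pieces of an ideal as in Lemma \ref{lem:reg}, in $w-1$ variables and with
$\sum a_i=O(\|p\|)$. So once $\gamma$ exceeds a constant multiple of $\|p\|+1$, the
number $h(p+\gamma1_T)$ is a polynomial in $\gamma$ with leading term
$\gamma^{w-2}/(w-2)!$. Its $(w-2)$nd finite difference with step $m$ is $m^{w-2}$.

Fix a bound $\kappa$. Choose an integer $\gamma$ large in terms of $\kappa$, and
then an integer $c$ large in terms of $\gamma$. For $\|g\|\leq\kappa m$, put
$g_i=g+m(\gamma+i)\beta+mc\chi$. Apply \eqref{eq:diff}, with $mc$ in place of $c$,
to the profiles $g+m(\gamma+i)\beta+a\alpha$ for $0\leq a<m$. Summing over $a$ and
taking the finite difference in $i$ gives
\[
 \sum_{i=0}^{w-2}(-1)^{w-i}\binom{w-2}{i}\bigl(h(g_i)-h(g_i+m\alpha)\bigr)
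 =|\mathcal T|\,m^{w-2}\sum_{a=0}^{m-1}h\bigl(g/T+a\,(\alpha/T)\bigr).
\]
Divide by $m^{|U|-2}$ and let $m\to\infty$ with $g/m$ convergent. We find that on
$\|g\|<\kappa$, the function $\int_0^1v(g/T+a(\alpha/T))\,da$ is a $\QQ$-linear
combination of rational translates of $v_{K,N}$. By Lemma \ref{lem:transfer}, a
smoothing of $v_{K\cup\{*\},N\setminus T}$ is tame.
\end{proof}

\subsection{A surface with an irrational nef cone}
Let $\xi_1=(1,0)$, $\xi_2=(1,1)$, $\xi_3=(0,1)$ and $\xi_{i+3}=-\xi_i$, with
indices modulo $6$. Put $u_i=2\xi_i+\xi_{i+1}$, so that the $u_i$ are $\pm(3,1)$,
$\pm(2,3)$ and $\pm(-1,2)$. Consider the smooth complex toric surface with the $18$
rays $\xi_i$, $u_i$ and $\xi_i+\xi_{i+1}$. Call the corresponding curves $A_i$,
$B_i$ and $G_i$. Their self-intersections are $-4$, $-1$ and $-2$.

Let $Y$ be the blow-up of this surface at the identity, with exceptional curve $E$.
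For $i=1,2,3$, let $C_i$ be the strict transform of the closure of the
one-parameter subgroup $\xi_i$. These are disjoint $(-1)$-curves, and $C_i$ meets
the toric boundary once in $A_i$ and once in $A_{i+3}$.

Write $A=\sum A_i$, and similarly for $B$, $C$ and $G$. The class $C_i+E$ is that
of a fiber of a toric map to $\mathbb P^1$. So $2(C_i+E)$ is equivalent to the
toric divisor with coefficient $|\det(\xi_i,\xi)|$ on each ray $\xi$. Summing over
$i$ gives
\begin{equation}\label{eq:K}
 C+3E\equiv A+3B+2G,\qquad -K_Y\equiv A+B+G-E\equiv\tfrac23A+\tfrac13G+\tfrac13C .
\end{equation}

Contract the $C_i$ to obtain a smooth surface $Y'$ of Picard number $14$. On $Y'$
the curves $G_{i-1},A_i,A_{i+3},G_{i+2}$ form three disjoint chains with
self-intersections $(-2,-3,-3,-2)$. Contracting these gives a projective surface
$\overline Y$ of Picard number $2$, with three cyclic quotient singularities of
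order $21$. By \eqref{eq:K}, $K_{\overline Y}\equiv0$. A bar will denote the image
of a curve in $\overline Y$.

\begin{lemma}\label{lem:surface}
There are linear forms $l,l'$ on $N^1(\overline Y)_\RR$ such that $\vol=ll'$ where
$l,l'\geq0$, and $\vol=0$ elsewhere. The lines $l=0$ and $l'=0$ are irrational and
conjugate over $\QQ(\sqrt{21})$.
\end{lemma}

\begin{proof}
We show that $\overline Y$ has no negative curve. Suppose that $\Gamma\subset Y'$
is irreducible and $\overline\Gamma^2<0$. Then $\Gamma^2<0$ and
$K_{Y'}\cdot\Gamma=-\frac13(2A+G)\cdot\Gamma\leq0$. So $\Gamma$ is a $(-1)$-curve
or a $(-2)$-curve.

The inverse of the negated intersection matrix of a chain has positive entries, and
its diagonal is $\frac1{21}(13,10,10,13)$. If $\Gamma^2=-1$, then
$(A\cdot\Gamma,G\cdot\Gamma)$ is $(1,1)$ or $(0,3)$. Hence
\[
 \overline\Gamma^2\geq-1+\tfrac{10}{21}A\cdot\Gamma+\tfrac{13}{21}G\cdot\Gamma>0,
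\]
a contradiction.

If $\Gamma^2=-2$, then $\Gamma$ misses the chains. Contracting $\overline\Gamma$
gives a surface with $K\equiv0$, Euler number $3$, and quotient singularities of
orders $21,21,21,2$. Its orbifold Euler number is
\[
 e_{\rm orb}=3-3\cdot\tfrac{20}{21}-\tfrac12<0 .
\]
This contradicts the orbifold Bogomolov--Miyaoka--Yau inequality, which states that
$K^2\leq3e_{\rm orb}$ for a normal projective surface with quotient singularities
and nef canonical class \cite[Theorem 3.1]{HwK}.

So the nef and pseudoeffective cones both equal the closed positive cone, and the
volume there is the self-intersection. The space $N^1(\overline Y)_\QQ$ is the
orthogonal complement, in a unimodular lattice, of a lattice of determinant $21^3$.
Its intersection form therefore has discriminant $-21$ modulo squares.
\end{proof}

\begin{lemma}\label{lem:wild}
No proper smoothing of $\vol$ on $N^1(\overline Y)_\RR$ is tame.
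\end{lemma}

\begin{proof}
It suffices to show that a smoothing along nonzero rational vectors
$\psi_1,\dots,\psi_r$, with $r\geq1$, takes an irrational value at a rational
point. Each $l(\psi_i)$ is nonzero. Replacing $\psi_i$ by $-\psi_i$ only translates
the smoothing by a rational vector, so we may assume $l(\psi_i)<0$.

Consider the open set where $0<l(D)<\min_i|l(\psi_i)|$ and
$l'(D)>\sum_i|l'(\psi_i)|$. There the smoothing is the integral of $ll'$ over the
simplex $\{a\geq0:\sum a_i|l(\psi_i)|\leq l(D)\}$. So it equals
\[
 l(D)^{r+1}\bigl(\kappa_1l'(D)+\kappa_2l(D)\bigr)
\]
for real constants $\kappa_1>0$ and $\kappa_2$. If this polynomial were rational at
all rational points of an open set, its coefficients would be rational. By
conjugation it would then be divisible by $(ll')^{r+1}$. This is impossible, since
it is nonzero of degree $r+2<2r+2$.
\end{proof}

For $(b,e)\in\ZZ^6\times\ZZ$, let $h_0(b,e)$ be the dimension of the space of
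Laurent polynomials in $X_1,X_2$ that vanish to order at least $e$ at $(1,1)$ and
whose exponents $p$ satisfy $\langle u_i,p\rangle\geq-b_i$ for all $i$. Put
\[
 \overline D(b,e)=\sum_ib_i\overline B_i-e\overline E .
\]
These classes span $N^1(\overline Y)_\RR$.

Sections of $\overline D(b,e)$ are the rational functions with the same conditions
along the $B_i$ and $E$, but with poles allowed along the $C_i$. They are also the
sections on $Y$ of the rounded-down pullback of $\overline D(b,e)$, so these poles
have order $O(\|(b,e)\|)$. They are cleared by a power of
$(X_1-1)(X_2-1)(X_1-X_2)$. Hence there is a fixed $\zeta\in\ZZ^7$ such that
\begin{equation}\label{eq:zeta}
 h_0\bigl((b,e)+\gamma\zeta\bigr)=h^0\bigl(\overline Y,\overline D(b,e)\bigr)
\end{equation}
whenever the integer $\gamma$ exceeds a constant multiple of $\|(b,e)\|$.

\subsection{From sixteen variables to the surface}

\begin{proposition}\label{prop:16}
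If $|U|=16$, the function $v$ on all profiles on $U$ is not tame.
\end{proposition}

\begin{proof}
Choose distinct $o,o'\in U$ and put $U_1=U\setminus\{o\}$. Twist $g$ to a profile
$\overline g$ that vanishes on the pairs in $U_1$. This depends linearly on $g$.
Setting $x_o=0$ and $x_{o'}=1$ identifies $W(\overline g)$ with a space of Laurent
polynomials in the other $14$ variables, defined by two kinds of conditions.
\begin{itemize}
\item The exponents $\nu$ satisfy
$\overline g(S\cup\{o\})\leq\nu(S)\leq\overline g(U)-\overline g(U\setminus S)$ for
every nonempty $S\subseteq U\setminus\{o,o'\}$.
\item The order along $\Delta_T$ is at least $\overline g(T)$, for $T\subseteq U_1$
with $|T|\geq3$. For $T=U_1$ this is the order at the identity of the torus.
\end{itemize}
Each condition is governed by the value of $\overline g$ on its own proper subset
of $U$. We will keep $18$ of the inequalities and the condition for $U_1$, and
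relax all the others.

Name the coordinates of $\nu$ as $p_1,p_2$ and $r_i^\sigma,s_i^\sigma,t_i^\sigma$,
for $i\in\{1,2\}$ and $\sigma\in\{\pm1\}$. Let $y_1,\dots,y_{12}$ be the forms
\[
 -\sigma(p_i+r_i^\sigma),\qquad\sigma(r_i^\sigma+s_i^\sigma),\qquad
 \sigma(r_i^\sigma+t_i^\sigma),
\]
and let $z_1,\dots,z_6$ be the forms
\[
 \sigma(p_1+s_1^\sigma+t_1^\sigma+p_2),\qquad
 \sigma(p_1+s_1^\sigma+p_2+s_2^\sigma+t_2^\sigma),\qquad
 \sigma(r_1^{-\sigma}+p_2+s_2^\sigma).
\]
These are $\pm\nu(S)$ for $18$ different sets $S$, and $(p,y)$ is a unimodular
coordinate system. Each of $\sigma s_i^\sigma$ and $\sigma t_i^\sigma$ is
$\sigma p_i$ plus two of the $y_j$, and $\sigma r_i^{-\sigma}$ is $-\sigma p_i$
plus one of them. So, after ordering the $z_i$ suitably,
\[
 z_i=-\langle u_i,p\rangle+(\Theta y)_i
\]
for a nonnegative integer $6\times12$ matrix $\Theta$. No column of $\Theta$ is
zero, and the column of $r_1^{+1}+t_1^{+1}$ is a standard basis vector.

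Keep the lower bounds on the $y_j$ and the upper bounds on the $z_i$. After a
translation depending linearly on $g$, they read $y\geq0$ and $z\leq b$. With
$e=\overline g(U_1)$, the map $\phi(g)=(b,e)$ is linear and onto $\ZZ^7$. The $18$
inequalities cut out a region of size $O(\|g\|)$. Let $\eta$ be the profile that is
$-1$ on the sets governing the discarded conditions and $0$ elsewhere. When $c$
exceeds a constant multiple of $\|g\|$, the discarded conditions are redundant for
$g+c\eta$.

The region is closed under decreasing the coordinates $y_j$ towards $0$. Let
$Y_1,\dots,Y_{12}$ be the torus coordinates with exponents $y_j$. The Laurent
polynomials supported on the region are then exactly the sums
$\sum_y\prod_j(Y_j-1)^{y_j}F_y(X_1,X_2)$, where $F_y$ is supported on the slice at
$y$. The order of such a sum at the identity is $\min_y(|y|+\ord F_y)$. Therefore
\[
 h(g+c\eta)=\sum_{y\in\NN^{12}}h_0\Bigl(\phi(g)-\sum_jy_j\theta_j\Bigr),
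 \qquad\theta_j=(\text{column $j$ of }\Theta,\ 1).
\]

Lift $\theta_j$ and $\zeta$ along $\phi$ to integral profiles $\tilde\theta_j$ and
$\tilde\zeta$. Fix $\kappa$, choose an integer $\gamma$ large in terms of $\kappa$,
and choose an integer $c$ large in terms of $\gamma$. For $\|g\|\leq\kappa m$,
inclusion--exclusion and \eqref{eq:zeta} give
\[
 \sum_{J\subseteq[12]}(-1)^{|J|}
 h\Bigl(g+m\bigl(\gamma\tilde\zeta+c\eta-\sum_{j\in J}\tilde\theta_j\bigr)\Bigr)
 =\sum_{0\leq y_1,\dots,y_{12}<m}
 h^0\Bigl(\overline Y,\overline D\bigl(\phi(g)-\sum_jy_j\theta_j\bigr)\Bigr).
\]
Divide by $m^{14}$ and let $m\to\infty$ with $g/m$ convergent. The right side tends
to half of the smoothing of $\vol$ along the classes $-\overline D(\theta_j)$. One
of these classes is $\overline E-\overline B_i$ for some $i$. By \eqref{eq:K} it is
numerically a sum of five curves, so it is nonzero and the smoothing is proper. If
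$v$ were tame, this smoothing would be tame by Lemma \ref{lem:transfer},
contradicting Lemma \ref{lem:wild}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
We only need $n>15\cdot2^{15}$. Suppose that $v_{\varnothing,[n]}$ is tame. Apply
Proposition \ref{prop:desym} fifteen times, taking $|C|=15\cdot2^j$ for
$j=14,13,\dots,0$. At every step $|T|>|C|$, and $T$ can be chosen inside $N$
because $|K|\leq14<|C|$. We end with $|U|=16$ and $|N|=1$, where invariance is no
condition. This contradicts Proposition \ref{prop:16}.

So $v_{\varnothing,[n]}$ is not tame. In particular it takes an irrational value at
a rational point. By homogeneity, $v(g)\notin\QQ$ for some integral
$\mathfrak S_n$-invariant profile $g$. Twisting by a power of the Vandermonde
determinant adds a multiple of $\binom{|T|}2$ to $g(T)$. So we may assume that $g$
is a convex function of $|T|$. Then $g=g_\lambda$ for the partition
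$\lambda_i=g(n+1-i)-g(n-i)$. Further twists replace $\lambda$ by
$\lambda+N(n-1,\dots,1,0)$ and do not change $v(g)$.

Let $P$ be the permutahedron of any of these partitions, and let $d$ be the size of
the partition. The series $E_P(q^dt,1/q)$ lies in $\ZZ[q][[t]]$. By \eqref{eq:top},
its value at $q=0$ is $\sum_mh(mg)t^m$. If $E_P(t,q)$ were rational, this
specialization would lie in $\QQ(t)$. Then
\[
 (n-2)!\,v(g)=\lim_{t\to1^-}(1-t)^{n-1}\sum_{m\geq0}h(mg)t^m
\]
would be rational, a contradiction.
\end{proof}

\section{Future directions}

Several questions are left open.
\begin{itemize}
\item The proof of Theorem \ref{thm:irr} does not single out an explicit $\lambda$,
and we have not tried to optimize the bound on $n$. What is the smallest
counterexample?
\item For $n=2k+1$, Theorem \ref{thm:ideal} does not decide whether
$\gri{Z_\lambda}=J_\lambda$ when $\ell(\lambda)=k+1$ and $\lambda_{k+1}>d/n$.
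\item Is the harmonic algebra of every top-heavy permutahedron Cohen--Macaulay and
generated in $x_0$-degree $1$?
\end{itemize}

\begin{thebibliography}{CLTU}
\bibitem[Bri]{Bri} M. Brion, \emph{Points entiers dans les poly\`edres convexes},
Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem[CLTU]{CLTU} A.-M. Castravet, A. Laface, J. Tevelev and L. Ugaglia,
\emph{Blown-up toric surfaces with non-polyhedral effective cone},
arXiv:2009.14298.
\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{$\overline M_{0,n}$ is not a
Mori dream space}, Duke Math. J. 164 (2015).
\bibitem[Cav]{Cav} I. Cavey, \emph{Graded Ehrhart theory and toric geometry}, Proc.
Amer. Math. Soc. 154 (2026).
\bibitem[CP]{CP} C. Crowley and E. Partida, \emph{Graded Ehrhart theory of
unimodular zonotopes}, arXiv:2603.07873.
\bibitem[Cut]{Cut} S. D. Cutkosky, \emph{Zariski decomposition of divisors on
algebraic varieties}, Duke Math. J. 53 (1986).
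\bibitem[DS]{DS} H. Derksen and J. Sidman, \emph{Castelnuovo--Mumford regularity by
approximation}, Adv. Math. 188 (2004).
\bibitem[Edm]{Edm} J. Edmonds, \emph{Submodular functions, matroids, and certain
polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach,
1970.
\bibitem[FM]{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric
F-conjectures are equivalent}, arXiv:2507.12434.
\bibitem[HuK]{HuK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan
Math. J. 48 (2000).
\bibitem[HwK]{HwK} D. Hwang and J. Keum, \emph{The maximum number of singular
points on rational homology projective planes}, arXiv:0801.3021.
\bibitem[Kap]{Kap} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv.
Soviet Math. 16 (1993).
\bibitem[KMT]{KMT} M. Konoike, S. Miyashita and K. Tani, \emph{Graded Ehrhart
theory for type $A$ alcoved polytopes}, arXiv:2611.35674.
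\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II},
Springer, 2004.
\bibitem[LM]{LM} N. Libman and W. Miller, \emph{Graded Ehrhart theory for
hypersimplices}, arXiv:2608.27438.
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford, 1995.
\bibitem[Miy]{Miy} S. Miyashita, \emph{Canonical modules of harmonic algebras},
arXiv:2612.15115.
\bibitem[RR]{RR} V. Reiner and B. Rhoades, \emph{Harmonics and graded Ehrhart
theory}, arXiv:2407.06511.
\bibitem[St74]{StaR} R. P. Stanley, \emph{Combinatorial reciprocity theorems}, Adv.
Math. 14 (1974).
\bibitem[St80]{StaL} R. P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem,
and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980).
\bibitem[Wey]{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton, 1939.
\end{thebibliography}
\end{document}
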